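\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\oW}{\overline W}

\title{Global and local limit laws for non-linear Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be the number of Hamilton $\ell$-cycles in the binomial random $r$-uniform hypergraph, where $r>\ell\ge2$. We show that one explicit Poisson--lognormal mixture approximates the law of $Z$ at every density at which $Z$ is non-degenerate. This determines exactly when $Z$ is asymptotically normal. For $\ell\ge3$ and diverging expectation, only a law of large numbers was known near the threshold. We then prove that the approximation holds in total variation in two cases:
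\begin{itemize}
\item[--] for every $\ell\ge2$, when the expectation is $n^{o(\log n)}$;
\item[--] for $\ell\ge500$, at every bounded multiple of the threshold density, where $Z$ may be exponentially large.
\end{itemize}
It follows that $Z$ is asymptotically Poisson if and only if its expectation is $o(n^{\ell-2})$.
\end{abstract}

\maketitle

\section{Introduction}
Once the threshold for a substructure of a random graph has been found, one can ask how the number of its copies is distributed. For a fixed subgraph, Ruci\'nski \cite{R} gave a necessary and sufficient condition for asymptotic normality. For spanning trees, perfect matchings and Hamilton cycles, Janson \cite{J} found normal and lognormal limits in sufficiently dense random graphs, and Gao \cite{G} treated further spanning subgraphs.

A finer question concerns the probabilities of individual values. Local limit theorems were proved for triangles by Gilmer and Kopparty \cite{GK}, for cliques by Berkowitz \cite{B}, and for connected subgraphs by Sah and Sawhney \cite{SS}. Sparse versions appear in \cite{AM,CHZ}. These counts are polynomials of bounded degree and take polynomially many values. The count of a spanning subgraph has neither property.

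We consider both questions for Hamilton $\ell$-cycles in $r$-uniform hypergraphs. The edges of such a cycle are intervals of length $r$ in a cyclic order of all the vertices, and neighboring edges share $\ell$ vertices. For $\ell=1$ the threshold is governed by isolated vertices \cite{FP,LL}. For $\ell\ge2$, following Dudek and Frieze \cite{DF}, Narayanan and Schacht \cite{NS} proved that the first moment gives the sharp threshold. They conjectured that a cycle exists with high probability as soon as the expected number diverges. Chin \cite{C} proved this by finding the weak limit of the count divided by its mean.

For $\ell\ge3$ that limit is the constant $1$, so it does not describe the fluctuations. Moreover, weak convergence cannot tell, for example, whether the count is usually even. In this paper we find the fluctuations for all $\ell\ge2$ and all densities. In a large range we also find the distribution down to single integers.

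\subsection{Main definitions}
Fix $r>\ell\ge2$, let $s=r-\ell$, and let $n=sm\to\infty$. Write $r=as+t$ with $1\le t\le s$, so that $a=\lceil \ell/s\rceil$, and put $\lambda=t!(s-t)!$. A \emph{tour} is an ordered partition $(Q_1,R_1,\dots,Q_m,R_m)$ of $[n]$ into \emph{cells} with $|Q_i|=t$ and $|R_i|=s-t$. Its edges are
\[e_i=Q_i\cup R_i\cup\dots\cup R_{i+a-1}\cup Q_{i+a}\qquad(i\in\mathbb Z_m).\]
If $i$ and $j$ are at cyclic distance $d$, then
\begin{equation}\label{eq:int}
|e_i\cap e_j|=\max\{0,r-ds\}.
\end{equation}
A Hamilton $\ell$-cycle, or simply a \emph{cycle}, is the edge set of a tour. Each cycle comes from $2m$ tours. A \emph{$k$-path} is an initial part $(Q_1,R_1,\dots,Q_{k+a})$ of a tour. Its edges $e_1,\dots,e_k$ form a hypergraph $P_k$ with $\ell+ks$ vertices.

Let $G=G_r(n,p)$ contain each $r$-set independently with probability $p=1-q\in(0,1)$. Let $Z$ be the number of cycles in $G$, and put
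\[\mu=\EE Z=\frac{n!\,p^m}{2m\lambda^m},\qquad p^*=\frac{\lambda e^s}{n^s},\qquad \beta=\frac{pn^s}{\lambda}=\frac{e^sp}{p^*}.\]
If $\mu\to0$, then $Z=0$ with high probability. \emph{Except in the two corollaries below, we assume that $\liminf\mu>0$.} Then $\beta\ge e^s-o(1)$. The numbers $A_k=|\mathrm{Aut}(P_k)|/\lambda^k$ are bounded and at least $1$, and we define
\[\sigma^2=\frac{n^{2-\ell}}{s^2}\sum_{k\ge1}A_k\Big(\frac q\beta\Big)^k\asymp\frac{q}{pn^{r-2}}.\]
With $\xi$ a standard normal variable, let
\[M=\mu\exp(\sigma\xi-\sigma^2/2),\qquad \Pi\sim\Pois(M).\]
Always $\sigma=O(1)$. If $\mu=n^{O(1)}$, then $\beta\to e^s$ and $\mu\sigma^2\asymp\mu n^{2-\ell}$. If $\mu$ is superpolynomial and $n^rq\to\infty$, then $\mu\sigma^2\to\infty$.

\subsection{Results}
In this notation, the main theorem of \cite{C} reads as follows.

\begin{theorem}[Chin \cite{C}]\label{thm:chin}
Suppose that $p/p^*$ converges to a finite limit and $\mu\to\infty$. For $\ell\ge3$, $Z/\mu\to1$ in probability. For $\ell=2$, $Z/\mu$ converges in distribution to $\exp(\sigma_0\xi-\sigma_0^2/2)$, where $\sigma_0=\lim\sigma$.
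\end{theorem}

Chin also showed that $Z$ and $\Pi$ have the same limit when $\mu$ is constant. Our first theorem covers all densities and is non-degenerate for every $\ell$.

\begin{theorem}\label{thm:global}
For all $r>\ell\ge2$, if $\liminf\mu>0$ and $n^r(1-p)\to\infty$, then
\[\sup_x\big|\PP(Z\le x)-\PP(\Pi\le x)\big|\longrightarrow0.\]
\end{theorem}

The second hypothesis is necessary: if $n^rq=O(1)$, then $G$ is complete with probability $\Omega(1)$. We obtain an analogue of Ruci\'nski's theorem.

\begin{corollary}
$(Z-\mu)/\sqrt{\Var Z}$ converges in distribution to $\xi$ if and only if
\[\mu\to\infty,\qquad n^r(1-p)\to\infty,\qquad n^{r-2}p\to\infty.\]
In that case $\Var Z\sim\mu+\mu^2\sigma^2$. For $\ell\ge3$ the third condition follows from the first.
\end{corollary}
\begin{proof}
The three conditions give $\sigma\to0$, and then $(\Pi-\mu)/\sqrt{\mu+\mu^2\sigma^2}$ converges to $\xi$. By Theorem \ref{thm:global} the same holds for $Z$. Proposition \ref{prop:second} gives $\Var Z\le(1+o(1))(\mu+\mu^2\sigma^2)$, and Fatou's lemma gives the matching lower bound.

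Conversely, if $\mu$ or $n^rq$ is bounded along a subsequence, then $Z$ has an atom of mass $\Omega(1)$. If both diverge but $\sigma\not\to0$, then $Z/\mu$ has a lognormal limit along a subsequence. No affine normalization turns this into a normal limit.
\end{proof}

Our second theorem is a local limit theorem in $\ell^1$.

\begin{theorem}\label{thm:local}
Let $\liminf\mu>0$, and suppose that either
\begin{enumerate}
\item[1.] $\ell\ge2$ and $\log\mu=o(\log^2n)$, or
\item[2.] $\ell\ge500$ and $p=O(p^*)$.
\end{enumerate}
Then $\sum_{x\ge0}|\PP(Z=x)-\PP(\Pi=x)|\to0$.
\end{theorem}

Part 2 covers the whole range of Theorem \ref{thm:chin}. At $p=2p^*$, for instance, it describes a law spread over $e^{\Theta(n)}$ integers, and it shows that $Z$ is asymptotically equidistributed modulo every fixed integer. We have not optimized the constant $500$. We expect the conclusion to hold for all $\ell\ge2$ and all $p$ bounded away from $1$, but we do not prove this.

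\begin{corollary}
$\dTV(Z,\Pois(\mu))\to0$ if and only if $\mu=o(n^{\ell-2})$.
\end{corollary}
\begin{proof}
We may assume $\liminf\mu>0$. If $\mu=o(n^{\ell-2})$, then $M-\mu=o_P(\sqrt\mu)$, and we apply Theorem \ref{thm:local} and \eqref{eq:pois}.

Now let $\mu\gtrsim n^{\ell-2}$. If $n^rq=O(1)$, then $Z$ has an atom of mass $\Omega(1)$ and $\Pois(\mu)$ does not. If $n^rq\to\infty$, then Theorem \ref{thm:global} applies and $\mu\sigma^2\gtrsim1$. For $\mu\to\infty$, the variable $(\Pi-\mu)/\sqrt\mu$ does not converge to $\xi$. For bounded $\mu$, strict convexity gives $\PP(\Pi=0)-e^{-\mu}\gtrsim1$.
\end{proof}

\subsection{Proof overview}
For Theorem \ref{thm:global} we use the orthogonal decomposition of $Z$, in the manner of Janson \cite{J2}. A refinement of the overlap counts of \cite{NS,C} shows that the variance has two sources. Short paths contribute $\mu^2\sigma^2$, and the diagonal contributes $\mu$. When the first dominates we use the method of moments, or Theorem \ref{thm:chin} if $\sigma\asymp1$. Otherwise we combine the subsampling of \cite{C} with the Chen--Stein method.

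Weak convergence gives convergence in total variation if small shifts barely change the law; see \cite{RR} for this principle. We reduce that property to a bound on a conditional characteristic function at frequencies $\theta$ above roughly $n^{\ell-1}/\mu$. The difficulty is that one edge may change $\theta Z$ by a huge amount, whose fractional part we cannot control. We therefore differentiate $Z$ in many edges, until the derivative is smaller than $1/\theta$. The edges are spaced along paths. Cycles that follow one path then greatly outnumber cycles that jump between paths, and this prevents cancellation.

For part 1 we differentiate by decoupling, as in \cite{B,SS}. Each derivative halves the exponent in the bound, so we can afford only $o(\log n)$ of them. Part 2 needs up to order $n/\log n$ derivatives. There we use sets of edges of which no cycle contains two. The count is affine in such a set, and the comparison with lazy random signs of Hal\'asz \cite{H} and Kahn, Koml\'os and Szemer\'edi \cite{KKS} loses nothing in the exponent. We choose each set after seeing the previous signs. This is similar in spirit to the row-by-row argument of Tao and Vu \cite{TV} for permanents.

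\subsection{Organization}
Section \ref{sec:second} contains the overlap estimates, and Section \ref{sec:global} proves Theorem \ref{thm:global}. Section \ref{sec:smooth} reduces Theorem \ref{thm:local} to a Fourier bound. Sections \ref{sec:one} and \ref{sec:two} prove that bound in the two cases.

\subsection{Notation}
We identify hypergraphs with their edge sets. Implicit constants, and a constant $\Lambda$ that may change from line to line, depend on $r$, $\ell$, $\liminf\mu$ and any assumed bound on $\beta$. We pass to subsequences freely, and \emph{whp} means with probability $1-o(1)$. We write $X\approx X'$ for $\dTV(X,X')\to0$. Put $\varphi(x)=\exp(2\pi\sqrt{-1}\,x)$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. We use $|\cos\pi x|\le\exp(-\|x\|^2)$ and the standard bounds
\begin{equation}\label{eq:pois}
\dTV(\Pois(x),\Pois(x'))\le|\sqrt x-\sqrt{x'}|,\qquad \dTV(\Pois(x),\Pois(x)+1)\le x^{-1/2}.
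\end{equation}

\section{Second moment computation}\label{sec:second}
Let $\pi(H)$ be the probability that a uniformly random cycle contains $H$. Fix a cycle $C$ and a nonempty $H\subset C$. A \emph{gap} of $H$ is a maximal run of edges of $C\setminus H$. It is \emph{short} if it has fewer than $a$ edges, and \emph{long} otherwise. Let $\kappa=\kappa(H)$ be the number of long gaps, which cut $H$ into \emph{components}. Let $g=g(H)$ be the total length of the short gaps. By \eqref{eq:int}, the number of vertices covered by $H$ is
\begin{equation}\label{eq:v}
v=v(H)=s(|H|+g)+\ell\kappa.
\end{equation}
A cycle $C'\ne C$ is a \emph{twin} of $C$ if $C\cap C'$ is nonempty and has no long gap. Put
\[y=(p/\lambda)^{1/s}=\beta^{1/s}/n,\qquad u(v)=y^{-v}/(n)_v.\]
Then $u(0)=1$ and $u(n)=1/(2m\mu)$. The sequence $u$ is log-convex, since $u(v+1)/u(v)=1/(y(n-v))$.

\begin{lemma}\label{lem:pi}
Let $\beta=O(1)$. If $\kappa\ge1$, then
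\begin{equation}\label{eq:pi}
\pi(H)p^{-|H|}\le u(v)\,(\Lambda n^{1-\ell})^\kappa(\Lambda/n)^g.
\end{equation}
Moreover,
\begin{equation}\label{eq:twin}
\sum_{C'\text{ twin of }C}p^{|C'\setminus C|}=O(1/n).
\end{equation}
\end{lemma}
\begin{proof}
Consider a tour containing $H$, and treat $H$ as one component if $\kappa=0$. Successive edges of a component intersect, so \eqref{eq:int} determines their distance in the tour. The direction of travel cannot reverse at an edge, since that would increase the intersection of its two neighbors in $H$. Thus there are at most $(2m)^{\max(\kappa,1)}$ choices for the indices of the edges of $H$.

Call two covered vertices equivalent if they lie in the same edges of $H$, and call the classes \emph{atoms}. A random tour has the edges of $H$ at given indices with probability at most $\prod_{X}|X|!/(n)_v$, where $X$ runs over the atoms. Every nonempty covered cell that is not within distance $O(1)$ of an end of a gap is an atom. The other $O(g+\kappa)$ covered vertices lie in atoms of size at most $r$. Hence
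\[\pi(H)\le(2m)^{\max(\kappa,1)}\Lambda^{g+\kappa}\lambda^{|H|}/(n)_v.\]
By \eqref{eq:v}, $(\lambda/p)^{|H|}=y^{-v}y^{sg+\ell\kappa}$, and \eqref{eq:pi} follows.

For $\kappa=0$ the same bound shows that at most $\Lambda^g$ cycles contain $H$. So the sum in \eqref{eq:twin} is at most $(1+\Lambda p)^m-1$, which is $O(1/n)$ for $s\ge2$.

Let $s=1$. A twin containing $H$ is the image of $C$ under a permutation preserving the atoms, so some atom has two vertices. They lie in $e_i,\dots,e_{i+r-1}$ and in $e_j,\dots,e_{j+r-1}$ respectively, with $i<j<i+r$. Both $e_i$ and $e_{i+r}$ separate them, so neither is in $H$. The sum is therefore at most $m(\Lambda p)^2(1+\Lambda p)^m=O(1/n)$.
\end{proof}

For $\kappa\ge1$, let $\Sigma(v,\kappa)$ be the sum of $\pi(H)p^{-|H|}$ over all $H\subset C$ with the given $v$ and $\kappa$. Put $\Sigma(v)=\sum_{\kappa\ge1}\Sigma(v,\kappa)$ and $\bar v=\min(v,n-v)$.

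\begin{lemma}\label{lem:sigma}
If $\beta=O(1)$, then
\[\Sigma(v,\kappa)\le u(v)\frac{(\Lambda n^{2-\ell})^\kappa}{\kappa!}\binom{\bar v+\kappa-1}{\kappa-1},\qquad \Sigma(v)\le n^{2-\ell}u(v)e^{O(\sqrt{\bar v+1})}.\]
\end{lemma}
\begin{proof}
Choose the first edges of the components in at most $m^\kappa/\kappa!$ ways. The last edges are determined by the vertex counts of the components, which sum to $v$. They are also determined by the numbers of uncovered vertices in the long gaps, which sum to $n-v$. Summing $(\Lambda/n)^g$ over the possible short gaps gives at most $(1+\Lambda/n)^m=O(1)$. This proves the first bound. For the second, bound the binomial coefficient by $x^{-\kappa}(1-x)^{-\bar v}$ with $x=(\bar v+2)^{-1/2}$.
\end{proof}

If $\log\mu=o(n)$, then $yn\to e$. The ratio $u(v+1)/u(v)$ is then at most $3/4$ for $v\le n/2$ and at least $4/3$ for $v\ge3n/4$. By log-convexity, there is an absolute $\gamma<1$ with
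\begin{equation}\label{eq:u}
u(v)\le\gamma^v+u(n)\gamma^{n-v}\qquad(0\le v\le n).
\end{equation}

Let $x_e$ be the indicator of $e\in G$, and let $\chi_H=\prod_{e\in H}(x_e/p-1)$. These variables are orthogonal, $\EE\chi_H^2=(q/p)^{|H|}$, and $Z/\mu=\sum_H\pi(H)\chi_H$. The part of this sum indexed by an isomorphism-invariant family $\mathcal H$ has second moment
\begin{equation}\label{eq:parseval}
\sum_{H\in\mathcal H}\pi(H)^2(q/p)^{|H|}=\sum_{H\in\mathcal H,\ H\subset C}\pi(H)(q/p)^{|H|}.
\end{equation}
Let $Y_k$ be the part indexed by the copies of $P_k$. For fixed $k$ we have $\pi(P_k)=m|\mathrm{Aut}(P_k)|/(n)_{\ell+ks}$, so $\EE Y_k^2$ is asymptotic to the $k$th term of $\sigma^2$.

\begin{proposition}\label{prop:second}
We have
\begin{equation}\label{eq:overlap}
\EE\sum_{C,C'\subset G,\ C\ne C'}|C\cap C'|=O(\mu^2n^{2-\ell}+\mu).
\end{equation}
There are constants $\delta_K\to0$ such that, if $\sigma\to0$, then for each fixed $K$,
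\begin{equation}\label{eq:L2}
\EE\Big(\frac Z\mu-1-\sum_{k\le K}Y_k\Big)^2\le(\delta_K+o(1))\sigma^2+\frac{1+o(1)}\mu.
\end{equation}
\end{proposition}
\begin{proof}
Let $p_1$ be the density with $\mu=n^\ell$, and suppose first that $p\le p_1$. The left side of \eqref{eq:overlap} is at most $\mu^2\sum_vv\Sigma(v)+\mu m\cdot O(1/n)$, where the second term accounts for twins. Lemma \ref{lem:sigma} and \eqref{eq:u} give \eqref{eq:overlap}.

For \eqref{eq:L2} we split the sum \eqref{eq:parseval} into three parts.
\begin{itemize}
\item The $H$ with $|H|\le K$ other than paths have $\kappa\ge2$ or $g\ge1$. By \eqref{eq:pi} they contribute $O_K(\sigma^4+\sigma^2/n)$.
\item The $H$ with $|H|>K$ and $\kappa\ge1$ contribute at most $\sum_{v>K}\Sigma(v)\le(\delta_K+o(1))\sigma^2$.
\item If $\kappa=0$, then every cycle $C'\supset H$ is $C$ or a twin. Since $\sum_{H\subset C\cap C'}(q/p)^{|H|}=p^{-|C\cap C'|}$, these $H$ contribute at most $(1+O(1/n))/\mu$.
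\end{itemize}

Now let $p>p_1$. The left side of \eqref{eq:overlap} divided by $\mu^2$ decreases with $p$, so \eqref{eq:overlap} persists. Put $\rho=qp_1/(p(1-p_1))\le1$, so that $\sigma^2\asymp\rho n^{2-\ell}$. Moving from $p_1$ to $p$ multiplies the term of $H$ in \eqref{eq:parseval} by $\rho^{|H|}\le\rho^{\max(\kappa,1)}$. So the first two bounds persist up to constant factors, and the third becomes $O(\rho n^{-\ell})=o(\sigma^2)$.
\end{proof}

For later use, put
\begin{equation}\label{eq:muk}
\mu_k=\mu n^{1-\ell}u(\ell+ks),\qquad \beta_k=\frac{\mu_{k-1}}{\mu_k}=\frac{p\,(n-\ell-(k-1)s)_s}{\lambda}.
\end{equation}
For $k\ge2$, a $(k-1)$-path has $\beta_k/p$ extensions to a $k$-path in the complete hypergraph. Suppose that $\beta=O(1)$ and $m-k\to\infty$, and condition on a given $k$-path being present. The expected number of tours of $G$ extending it is then of order $\mu_k$. So is the expected number of cycles containing its edges.

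\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

\begin{lemma}\label{lem:weak}
If $\mu\sigma^2\to\infty$ and $n^rq\to\infty$, then $Z$ and $M$ can be coupled so that $Z-M=o_P(\mu\sigma)$. In particular $\mu/Z=O_P(1)$.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ converges. It suffices to show that $(Z-\mu)/(\mu\sigma)$ and $(M-\mu)/(\mu\sigma)$ have the same limit law. If $\lim\sigma>0$, then $\ell=2$ and $\beta=O(1)$, and this is Theorem \ref{thm:chin}.

Let $\sigma\to0$. If $p>1/2$, then $Y_k=o_P(\sigma)$ for $k\ge2$, while $Y_1$ is a rescaled binomial variable. The claim follows from \eqref{eq:L2} and the de Moivre--Laplace theorem.

If $p\le1/2$, then by \eqref{eq:L2} it suffices to show that the variables $Y_k/(\EE Y_k^2)^{1/2}$ converge jointly to independent standard normals. Expand a mixed moment as a sum over tuples of copies of $P_{k_1},\dots,P_{k_j}$. A term vanishes unless every edge of the union is covered at least twice. Consider the tuples of one isomorphism type, whose union has $v$ vertices and $f\le\sum k_i/2$ edges. They contribute
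\[O\big(n^{v-\sum(\ell+k_is)/2}(pq)^{f-\sum k_i/2}\big).\]
Join two of the paths if they share an edge, and let $b\le j/2$ be the number of resulting clusters. The edges of a cluster can be ordered so that each one after the first meets an earlier one in at least $\ell$ vertices. Hence $v\le\ell b+sf$, with strict inequality if two clusters share a vertex.

Since $n^spq\ge1$, the contribution is $o(1)$ unless $b=j/2$ and the clusters are vertex-disjoint. Each cluster then consists of two equal paths. Every pairing of equal indices $k_i$ contributes $1+o(1)$, so we obtain the Gaussian moments.
\end{proof}

Suppose that each edge of a hypergraph is kept independently with probability $\rho^{1/m}$. We call this \emph{$\rho$-subsampling}. Each cycle survives with probability $\rho$. By convexity, the survival indicators of $C$ and $C'$ have covariance
\begin{equation}\label{eq:cov}
\rho^2\big(\rho^{-|C\cap C'|/m}-1\big)\le\rho(1-\rho)|C\cap C'|/m.
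\end{equation}
From now on $\eta=1/200$.

\begin{lemma}\label{lem:poisson}
If $\mu\le n^{\ell-1-\eta}$, then $Z\approx\Pois(M')$ for a random variable $M'$ with $M'-M=o_P(\mu\sigma)$.
\end{lemma}
\begin{proof}
Let $G'$ be a binomial hypergraph whose cycle count $Z'$ has mean $\mu'=n^{\ell-1-\eta/2}$. Obtain $G$ from it by $\rho$-subsampling, with $\rho=\mu/\mu'$, and put $M'=\rho Z'$. The values of $\sigma$ at the two densities are asymptotically equal. So Lemma \ref{lem:weak}, applied to $G'$, gives $M'-M=o_P(\mu\sigma)$.

If $X=\sum I_\alpha$ is a sum of indicators that are increasing functions of independent variables, then
\[\dTV(X,\Pois(\EE X))\le\Big(\Var X-\EE X+2\sum(\EE I_\alpha)^2\Big)\Big/\EE X;\]
see \cite[Section 6.2]{JLR}. Conditionally on $G'$, this and \eqref{eq:cov} bound the distance from $Z$ to $\Pois(M')$ by
\[\rho+\frac1{mZ'}\sum_{C,C'\subset G',\ C\ne C'}|C\cap C'|.\]
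By \eqref{eq:overlap}, this is $\rho+O_P(\mu'n^{1-\ell}+1/n)=o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
If $\mu\sigma^2\to\infty$, then both $Z$ and $\Pi$ can be coupled to within $o_P(\mu\sigma)$ of $M$. The density of $M$ is $O(1/(\mu\sigma))$, so the theorem follows.

If $\mu\sigma^2=O(1)$, then $\mu=O(n^{\ell-2})$. Lemma \ref{lem:poisson} applies with $M'-M=o_P(\sqrt\mu)$, and \eqref{eq:pois} gives the stronger conclusion $Z\approx\Pi$.
\end{proof}

\section{Smoothing}\label{sec:smooth}
We have just proved Theorem \ref{thm:local} when $\mu\sigma^2=O(1)$. For the rest of the paper, $\beta=O(1)$ and $\mu\sigma^2\to\infty$. Call an integer-valued variable $X$ \emph{smooth at scale} $w\ge1$ if $\max_{0\le j\le w}\dTV(X,X+j)\to0$. Let $U_w$ be uniform on $\{1,\dots,\lfloor w\rfloor\}$ and independent of everything else. Put
\[D=1+\mu n^{1-\ell}\asymp1+\mu_1.\]

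\begin{lemma}\label{lem:finish}
If $Z$ is smooth at every scale $o(\mu\sigma)$, then $Z\approx\Pi$.
\end{lemma}
\begin{proof}
Let $0\le j=o(\mu\sigma)$. The density of $M$ is unimodal and $O(1/(\mu\sigma))$, so $M\approx M+j$. Also $\Pois(M+j)$ is the sum of $\Pi$ and an independent variable equal to $j+o_P(\sqrt\mu)$. By \eqref{eq:pois}, $\Pi\approx\Pi+j$. Thus $\Pi$ is smooth at every scale $o(\mu\sigma)$.

By Lemma \ref{lem:weak}, there are a coupling and a scale $w=o(\mu\sigma)$ with $Z-\Pi=o_P(w)$. Then $Z\approx Z+U_w\approx\Pi+U_w\approx\Pi$.
\end{proof}

\begin{lemma}\label{lem:boot}
If $Z$ is smooth at scale $w$, then it is smooth at every scale $w'=o(\min\{\mu\sigma,w^2/D\})$.
\end{lemma}
\begin{proof}
Choose $\zeta$ with $w'=o(\zeta\mu)$ and $\zeta\mu=o(\min\{\mu\sigma,w^2/D\})$. Let $\tau$ be uniform on $[0,\zeta]$, and let $Z^-$ be the count after $(1-\tau)$-subsampling of $G$. The expected number of edges changes by $O(\zeta n^{\ell-1})=o(n^{\ell/2})$. This is negligible compared with its standard deviation, so $Z^-\approx Z$.

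By \eqref{eq:cov} and \eqref{eq:overlap},
\[\EE\big(Z^--(1-\tau)Z\big)^2=O(\zeta\mu D)=o(w^2).\]
Hence $Z\approx Z+U_w\approx Z^-+U_w\approx\lfloor(1-\tau)Z\rfloor+U_w$. Given $Z$, the variable $(1-\tau)Z$ is uniform on an interval of length $\zeta Z$. Since $w'/(\zeta Z)=o_P(1)$, the last variable in the chain is smooth at scale $w'$.
\end{proof}

If $\mu\le n^{\ell-1-\eta}$, then $D\le2$, and $Z$ is smooth at every scale $o(\sqrt\mu)$ by Lemma \ref{lem:poisson}. The last two lemmas then give $Z\approx\Pi$. For larger $\mu$ we use the following criterion.

\begin{proposition}\label{prop:fourier}
Fix $0<\epsilon\le1$. Let $\widehat Z\approx Z$ take values in the nonnegative integers, and let $\mathcal E$ be a $\sigma$-field. Suppose that whp
\[\big|\EE[\varphi(\theta\widehat Z)\mid\mathcal E]\big|\le(n\mu)^{-2}\qquad\text{for all }\theta\in[n^{-\epsilon}/D,\,1/2].\]
Then $Z\approx\Pi$.
\end{proposition}
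\begin{proof}
Let $\theta_0=n^{-\epsilon}/D$. Fix a Schwartz function $\Psi$ whose Fourier transform takes values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $x\in\mathbb Z$ put $\psi(x)=\theta_0\Psi(\theta_0x)$. By Poisson summation, $\widehat\psi(\theta)=\widehat\Psi(\theta/\theta_0)$ for $|\theta|\le1/2$. Also $\sum_x|\psi(x)-\psi(x-1)|=O(\theta_0)$.

Let $f$ be the conditional mass function of $\widehat Z$. On the stated event, Fourier inversion gives $\sup|f-f*\psi|\le(n\mu)^{-2}$. Treating $0\le x\le2n\mu$ and $x>2n\mu$ separately, we get for $0\le j\le n\mu$
\[\sum_x|f(x)-f(x-j)|\le O(j\theta_0)+O(1/(n\mu))+2\PP(\widehat Z>n\mu\mid\mathcal E).\]
Averaging shows that $Z$ is smooth at scale $n^{\epsilon/2}D$.

Fix $w^*=o(\mu\sigma)$. For fixed $\alpha>0$, Lemma \ref{lem:boot} takes us from scale $\min\{w^*,n^\alpha D\}$ to scale $\min\{w^*,n^{3\alpha/2}D\}$. Since $w^*\le n^\ell D$, we reach $w^*$ in a bounded number of steps. Now apply Lemma \ref{lem:finish}.
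\end{proof}

\section{Proof of Theorem \ref{thm:local}, part 1}\label{sec:one}
We may assume $\mu\ge n^{\ell-1-\eta}$. Let $k_*$ be the first $k\ge1$ with $\mu_k\le n^{-\eta}$. Then $k_*=o(\log^2n)$, and $\mu_k\gtrsim n^{-\eta}$ for $k\le k_*$.

Let $G_0\sim G_r(n,p)$. For a copy $F$ of $P_k$ in the complete hypergraph, let $Z_F$ count the cycles $C\supset F$ with $C\setminus F\subset G_0$. Thus $\EE Z_F\asymp\mu_k$. Call $F$ \emph{useful} if
\[\max\{1,\mu_kn^{-\eta/4}\}\le Z_F\le1+\mu_kn^{\eta/2}.\]

\begin{lemma}\label{lem:useful}
Whp, for every $k\le k_*$, at least an $n^{-2\eta}$ fraction of the copies of $P_k$ are useful.
\end{lemma}
\begin{proof}
Write $\langle\cdot\rangle$ for the average over $F$. The coefficient of $\chi_H$ in $\langle Z_F\rangle/\EE Z_F$ is the probability that a random cycle, with a random run of $k$ edges removed, contains $H$. It lies between $\pi(H)\max\{0,1-k|H|/m\}$ and $\pi(H)$. By \eqref{eq:parseval} and \eqref{eq:overlap},
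\[\EE\Big(\frac{\langle Z_F\rangle}{\EE Z_F}-\frac{Z(G_0)}\mu\Big)^2\le\frac km\sum_{H\subset C}|H|\pi(H)(q/p)^{|H|}=O\Big(\frac kn+\frac k\mu\Big).\]
With Lemma \ref{lem:weak}, this shows that whp $\langle Z_F\rangle\ge\mu_kn^{-\eta/8}$ for all $k\le k_*$.

Fix $C\supset F$, and average over the $m$ copies of $P_k$ in $C$. Lemmas \ref{lem:pi} and \ref{lem:sigma} give
\[\frac{\EE Z_F(Z_F-1)}{\EE Z_F}=\sum_{C'\supset F,\ C'\ne C}p^{|C'\setminus C|}\le O(1/n)+\frac\mu m\sum_{v\ge\ell+ks}v\Sigma(v)\le\mu_kn^{o(1)}.\]
In the last step we used the geometric decay of $u$ up to $n/2$, the bound \eqref{eq:u} beyond $n/2$, and $e^{O(\sqrt k)}=n^{o(1)}$. By Markov's inequality, whp $\langle Z_F(Z_F-1)\rangle\le\mu_k^2n^{\eta/8}$ for all $k\le k_*$.

The copies that are not useful therefore contribute at most $\mu_k(n^{-\eta/4}+n^{-3\eta/8})$ to $\langle Z_F\rangle$. So the useful fraction is at least $\mu_kn^{-\eta/8}/(2+2\mu_kn^{\eta/2})\ge n^{-2\eta}$.
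\end{proof}

Let $K=\lceil n^{1/25}\rceil$ and $L=\lfloor\frac1{10}\log_\beta n\rfloor$. Let $\Gamma$ be a vertex-disjoint union of $K$ copies of $P_k$ for each $k\le k_*$, placed uniformly at random and independently of $G_0$. Thus $|\Gamma|\le n^{1/20}$. On each copy of $P_k$, \emph{mark} the edges in positions $1,1+L,1+2L,\dots$ and in position $k$. Delete each marked edge independently with probability $1/2$, obtaining $\Gamma^-$. Let $\widehat Z$ count the cycles of $G_0\cup\Gamma^-$, and let $\mathcal E$ be generated by $G_0$ and the marked $\Gamma$.

\begin{lemma}
$\widehat Z\approx Z$.
\end{lemma}
\begin{proof}
Regard $\Gamma$ as the edges with prescribed indices in a random tour, with long gaps between its paths. Condition on the indices of the deleted edges. The density of $G_0\cup\Gamma^-$ with respect to $G_r(n,p)$ then has second moment at most
\[\EE p^{-|\Gamma\cap\Gamma'|}\le\sum_{H\subset\Gamma}\PP(H\subset\Gamma')p^{-|H|},\]
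where $\Gamma'$ is an independent copy of $\Gamma$. The proof of \eqref{eq:pi}, with $2|\Gamma|$ in place of $2m$, bounds a nonempty term by $(\Lambda|\Gamma|n^{-\ell})^\kappa(\Lambda/n)^g$. There are at most $|\Gamma|^{2\kappa+g}$ subgraphs with given $\kappa$ and $g$. So the sum is $1+o(1)$.
\end{proof}

Fix $k$, and let $h=o(\log n)$ be the number of marks on a copy of $P_k$. Let $S_j$ consist of the $j$th marked edges of the $K$ copies. A cycle $C\subset G_0\cup\Gamma$ is \emph{exceptional} if it meets each of $S_1,\dots,S_h$, but $C\cap\Gamma$ is not one of these $K$ copies.

\begin{lemma}\label{lem:exc}
Whp, for every $k\le k_*$, $\sum_{C\text{ exceptional}}3^{|C\cap S_h|}\le\mu_k$.
\end{lemma}
\begin{proof}
Let $H=C\cap\Gamma$. Then $(\kappa,g)\ne(1,0)$ and $|C\cap S_h|\le\kappa$. The components of $H$ span intervals of positions that together cover all marked positions in $[1,k]$. Hence $|H|+g\ge k-(\kappa-1)L$. In this range $u(v)\asymp\beta^{-v/s}$. By \eqref{eq:pi}, the expected value of the sum is
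\[\lesssim\mu_k\sum_{\kappa\ge1,\ g\ge0,\ (\kappa,g)\ne(1,0)}|\Gamma|^{2\kappa+g}(\Lambda\beta^Ln^{1-\ell})^{\kappa-1}(\Lambda/n)^g\lesssim\mu_kn^{-1/2}.\]
Apply Markov's inequality and a union bound over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}, part 1]
Whp $G_0\cap\Gamma=\emptyset$ and the conclusion of Lemma \ref{lem:exc} holds. Independently placed paths would whp be vertex-disjoint. So by Lemma \ref{lem:useful} and Chernoff's bound, whp at least $Kn^{-2\eta}/2$ of the $K$ copies are useful, for every $k$. Fix $G_0$ and $\Gamma$ with these properties.

Given $\theta\in[n^{-\eta/2}/D,1/2]$, take the least $k\ge1$ with $\theta\lfloor1+\mu_kn^{\eta/2}\rfloor\le1/2$. Then $k\le k_*$ and $\theta\mu_k\le1$. Every useful copy $F$ of $P_k$ satisfies $n^{-\eta}\le\theta Z_F\le1/2$. The lower bound follows from minimality if $k>1$, and from $D\asymp1+\mu_1$ if $k=1$.

Let $x_e$ indicate that the marked edge $e$ is kept, and write $x^S=\prod_{e\in S}x_e$. Fix all variables outside $S_1\cup\dots\cup S_h$. Let $x'$ be an independent copy of the variables in $S_1,\dots,S_{h-1}$. Applying Cauchy--Schwarz $h-1$ times gives
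\begin{equation}\label{eq:CS}
|\EE\varphi(\theta\widehat Z)|^{2^{h-1}}\le\EE\big|\EE_{S_h}\varphi(\theta\Delta)\big|,\qquad
\Delta=\sum_Cc_C\,x^{C\cap S_h}\prod_{j<h}\big(x^{C\cap S_j}-(x')^{C\cap S_j}\big).
\end{equation}
Here $C$ runs over the cycles of $G_0\cup\Gamma$, and $c_C\in\{0,1\}$ is the product of the fixed variables on $C$. Cycles missing some $S_j$ with $j<h$ contribute zero. Cycles missing $S_h$ contribute a constant, as a function of the variables in $S_h$.

Up to this constant, $\Delta$ is the sum of an exceptional part $\Delta_1$ and a linear form $\Delta_0=\sum_F\omega_FZ_Fx^{F\cap S_h}$ over the $K$ copies. The coefficients $\omega_F\in\{0,\pm1\}$ are independent, and each is nonzero with probability $2^{1-h}$.

The norm $\|\sum_Sb_Sx^S\|_*=\sum_S|b_S|3^{|S|}$ on functions on $\{0,1\}^{S_h}$ is submultiplicative. Lemma \ref{lem:exc} gives $\|\theta\Delta_1\|_*\le1$, so $\|\varphi(\theta\Delta_1)\|_*\le e^{2\pi}$. By independence, for every $S\subset S_h$,
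\[\big|\EE_{S_h}x^S\varphi(\theta\Delta_0)\big|\le3^{|S|}\exp\Big(-\sum_F\|\theta\omega_FZ_F\|^2\Big).\]
So the right side of the inequality in \eqref{eq:CS} is at most
\[e^{2\pi}\,\EE\exp\Big(-\sum_F\|\theta\omega_FZ_F\|^2\Big)\le e^{2\pi}\exp\big(-\Omega(2^{-h}Kn^{-4\eta})\big).\]
Since $2^h=n^{o(1)}$, we obtain $|\EE[\varphi(\theta\widehat Z)\mid\mathcal E]|\le\exp(-n^{1/100})$. Proposition \ref{prop:fourier} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:local}, part 2}\label{sec:two}
Now $\ell\ge500$, and by part 1 we may assume $\mu\ge n^\ell$. In this section $B=n^{50}$, $K=n^{22}$, and $k_*$ is the first $k$ with $\mu_k\le n^{-3}$.

With $n'=n-\ell-ks$, Stirling's formula gives $\mu_k=n^{O(1)}(yn'/e)^{n'}$. This is exponentially small at the last $k$ with $yn'\ge2$. Hence $m-k_*=\Omega(n)$, the sequence $u$ decreases on $[0,\ell+k_*s]$, and
\[2^s\le\beta_k\le\beta,\qquad \mu_k\gtrsim n^{-3}\qquad(2\le k\le k_*).\]

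\subsection{The environment}
Define $p_0$ by $p=p_0(1+\frac1{2n})$. Independently, declare each $r$-set \emph{sure} with probability $p_0$, \emph{free} with probability $p_0/n$, and absent otherwise. Give each $r$-set an independent uniform \emph{label} in $[n^{250}]$. These data form the \emph{environment} $\mathcal E$.

The sure and free edges form a binomial hypergraph $G^+$ of density $p_+=p_0(1+1/n)$. We obtain $G$ by keeping the sure edges and the free edges $e$ with $x_e=1$, where the $x_e$ are independent fair bits. Replacing $p$ by $p_0$ or $p_+$ in a product of $O(n)$ factors changes it by a bounded factor.

Call two edges of $G^+$ adjacent if they share at least $\ell$ vertices. Color $G^+$ greedily, in a fixed order, so that distinct edges at distance at most $2a$ get different colors. Whp each $\ell$-set lies in at most $\log n$ edges, and then at most $n$ colors are used. The \emph{type} of an edge consists of its color and its smallest vertex. By \eqref{eq:int},
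\begin{equation}\label{eq:excl}
\text{no cycle of $G^+$ contains two edges of the same type.}
\end{equation}

Fix $2\le k\le k_*$. Define $1=k_1<\dots<k_h=k$ by letting $k_{i+1}$ be the least $j>k_i$ with $\mu_j\le\mu_{k_i}/B$ or $j=k$. The ratios $\mu_{k_{i-1}}/\mu_{k_i}$ are $O(B)$, and at least $B$ for $i<h$. The differences $k_i-k_{i-1}$ are $O(\log n)$. For $i<h$ they exceed $a$ and are nondecreasing in $i$.

For a $k$-path $F$ in $G^+$, let $F_i$ be its initial $k_i$-path and $f_i$ the last edge of $F_i$. Let $F_0$ be empty. For $2\le i\le h$, \emph{segment} $i$ consists of the edges of $F_i$ that are not in $F_{i-1}$.

Let $X_i$ be the set of new edges of all extensions of $F_{i-1}$ to a $k_i$-path in $G^+$. Put $X_i^\circ=X_i\setminus\bigcup_{2\le j<i}X_j$. The sets $X_i^\circ$ are disjoint, and $X_i^\circ$ depends only on $G^+$ and $F_{i-1}$. Call $F$ \emph{tidy} if segment $i$ lies in $X_i^\circ$ for every $i$.

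A cycle $C\subset G^+$ \emph{follows} $F$ if it contains $f_1$, $f_h$ and at least one of any $a$ consecutive edges of $F$. It \emph{shadows} $F$ if it contains $f_h$ and, for each $i<h$, an edge $f_i'$ of the same type as $f_i$, such that
\begin{itemize}
\item $f_1'$ has the same label as $f_1$, and
\item for $i\ge2$, $f_i'$ is the last edge of an extension of $F_{i-1}$ to a $k_i$-path whose new edges lie in $X_i^\circ$.
\end{itemize}
A \emph{stray} of $F$ is a cycle that shadows $F$ but does not follow it.

\begin{lemma}\label{lem:follow}
A cycle that shadows and follows $F$ contains $f_1,\dots,f_h$.
\end{lemma}
\begin{proof}
Suppose $f_i\notin C$. Then $f_i$ lies in a run of fewer than $a$ edges of $F$ outside $C$. The two edges bounding the run belong to $C$ and cover $f_i$. One of them contains the smallest vertex of $f_i$, which lies in $f_i'$. That edge is within distance $a$ of both $f_i$ and $f_i'$. But $f_i$ and $f_i'$ are distinct and have the same color, a contradiction.
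\end{proof}

\subsection{Counting strays}
Fix a cycle $C$ of the complete hypergraph. Give its edges weight $1$ and all other edges weight $p_+$. The weight of an extension of a path is the product of the weights of its new edges. An \emph{excursion} is a maximal run of edges of a path outside $C$. It is \emph{long} if it has at least $a$ edges. We use three estimates, each uniform in the path being extended.
\begin{enumerate}
\item[(W1)] Extending through one segment, or part of one, has total weight $O(B)$ if all new edges have weight $p_+$. It has total weight $O(B^3)$ if instead the edges of one fixed cycle or path have weight $1$.
\item[(W2)] Extending by $a$ edges outside $C$ and then by one edge of $C$ has total weight $O(n^{1-\ell})$.
\item[(W3)] Suppose that a path ends in an edge of $C$. Its extensions of a given length that end in an edge of $C$ and make no long excursion have total weight $O(1)$.
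\end{enumerate}

The first part of (W1) follows from \eqref{eq:muk}. For the second, the last $\ell$ vertices of the current path lie in at most two edges of weight $1$. Each of these gives at most $2^s$ choices of new cells. So step $j$ has weight at most $(1+1/n)\beta_j+2^{s+1}\le(1+1/n)\beta_j^3$.

In (W2), the last $\ell$ of the first $as$ new vertices lie in an edge of $C$. So the total weight is $O(p_+^a\,n^{as-\ell}m)$.

For (W3), choose the positions of the $g$ edges outside $C$. As in Lemma \ref{lem:pi}, the other edges are determined up to direction. They determine all but $O(g+1)$ of the new cells, and each remaining cell has $O(1)$ choices. The total weight is $O((1+\Lambda p_+)^m)=O(1)$.

\begin{lemma}\label{lem:stray}
Consider pairs $(F,C)$ in which $F$ is a tidy $k$-path of $G^+$ with $f_1,\dots,f_h$ free and $C$ is a stray of $F$. Their expected number is $O(\mu n^{-h-45})$.
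\end{lemma}
\begin{proof}
Given $G^+$ and the labels, the edges $f_1,\dots,f_h$ are all free with probability at most $n^{-h}$. The expected number of cycles in $G^+$ is $O(\mu)$. So we fix $C$, condition on $C\subset G^+$, and ignore freeness. We must show that the expected number of tidy $F$ with stray $C$ is $O(n^{-45})$.

The path $F$ begins with $j_0\ge0$ edges outside $C$. The rest consists of stretches as in (W3), separated by long excursions. Fix the positions of these pieces.

Consider one long excursion. Group the segments that it contains entirely into consecutive pairs, leaving the last one or two of them unpaired. The unpaired edges include the last $a$ edges of the excursion, and they meet at most four segments.

For each pair $(i-1,i)$, take the extension of $F_{i-1}$ that ends in $f_i'\in C$. Its new edges before the first one in $C$ form the \emph{witness} of the pair. The witness lies in $X_i^\circ$. Since $F$ is tidy, the witness is disjoint from the other witnesses and from all edges of $F$ outside segment $i$. Thus the probability that $F$ and all witnesses are present is a product of weights, in which the edges of segment $i$ that belong to its witness have weight $1$.

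We sum these weights from the start of $F$ to its end. By (W1) and (W2), segment $i-1$ together with the witness has total weight $O(B^2n^{1-\ell}\log n)$. Segment $i$ then has total weight $O(B^3)$. So a pair contributes at most $B^5n^{2-\ell}\le1$.

The unpaired edges and the following stretch contribute $O(B^4n^{1-\ell})$. After summing over its two endpoints, each long excursion therefore contributes at most $n^{204-\ell}$.

It remains to treat the beginning of $F$, up to the end of the first stretch. If $j_0\le a$, choose the first edge in $C$ and extend backwards. This gives total weight $O(n)$. If $j_0>a$, the first edge has total weight $O(n^\ell)$, and we treat the next $j_0-1$ edges as a long excursion. This gives $O(n^{204})$.

If $j_0\ge1$, then $f_1\notin C$ must also share its label with an edge of $C$. This has probability at most $n^{-249}$, independently of $G^+$. If $j_0=0$, there is at least one long excursion, because $C$ does not follow $F$. The total is $O(n^{204-249})+O(n^{205-\ell})=O(n^{-45})$.
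\end{proof}

\subsection{Marked tours}
A tour is \emph{marked} if its edges in positions $k_1,\dots,k_h$ are free and all its other edges are sure. For a marked tour with initial $k$-path $F$, let $W(F_i)$ count the marked tours extending $F_i$. Thus $W_0=W(F_0)$ counts all marked tours. Let $\oW_i$ be the expectation of $W(F_i)$ for a fixed path $F_i$, given only that its edges have the required status. Then
\[\oW_0\asymp\mu n^{1-h},\qquad \oW_i\asymp\mu_{k_i}n^{i-h}\quad(1\le i\le h).\]
In particular,
\begin{equation}\label{eq:ratios}
\frac{\oW_1}{\oW_0}\asymp n^{1-\ell},\qquad\frac{\oW_i}{\oW_{i-1}}\asymp\frac nB\quad(2\le i<h),\qquad n^{-3}\lesssim\oW_h\lesssim n\oW_{h-1}.
\end{equation}

Let $\PP^*$ be the law obtained by choosing a uniformly random tour $T$ and forcing it to be marked. Under $\PP^*$, the environment has density $W_0/\oW_0$ with respect to $\PP$. Given the environment, $T$ is uniform among the marked tours.

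\begin{lemma}\label{lem:marked}
For $1\le i\le h$ we have $\EE^*W(F_i)\lesssim n^9\oW_i$. Also $\EE^*W_0\le(1+O(n^{10-\ell}))\oW_0$.
\end{lemma}
\begin{proof}
Fix $T$, and classify the tours $T'$ by the set $H$ of edges they share with $T$. Let $j(H)$ count the edges $f_i$ in $H$. The expected number of marked $T'$ with a given $H$ is at most $\oW_0\,\pi(H)p_0^{-|H|}n^{j(H)}$. The empty $H$ contributes at most $\oW_0$. By \eqref{eq:twin}, the nonempty $H$ with $\kappa=0$ contribute $O(n)$ in total.

Let $\kappa\ge1$, and let $J(v)$ count the $i$ with $\ell+k_is\le v$. We claim that $j=j(H)$ is at most $J(v)+\kappa$. We may assume $j>\kappa$. The edges $f_1,\dots,f_{h-1}$ cut $T$ into arcs of nondecreasing length, and the components of $H$ span at least $j-1-\kappa$ whole arcs. So $|H|+g\ge k_{j-\kappa}$, and the claim follows from \eqref{eq:v}.

The binomial coefficient in Lemma \ref{lem:sigma} is at most $n^{\kappa-1}$. So the $H$ with $\kappa\ge1$ and a given $v$ contribute $O(n^3\tilde u(v))$, where $\tilde u(v)=\oW_0\,n^{J(v)-\ell}u(v)$.

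We have $\tilde u(\ell+k_is)\asymp\oW_i$ and $\tilde u(n)=O(1)$. Also $u$ decreases up to $\ell+k_hs$ and is log-convex. By \eqref{eq:ratios}, for all $v\ge\ell+k_is$,
\[\tilde u(v)\lesssim n\oW_i+1\lesssim n^4\oW_i.\]
If $T'$ extends $F_i$, then $v(H)\ge\ell+k_is$, and summing over $v$ gives the first bound. Every nonempty $H$ has $v(H)\ge\ell+k_1s$. So the same sum gives $\EE^*W_0\le\oW_0+O(n^9\oW_1)$.
\end{proof}

Call a marked tour with initial $k$-path $F$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] $n^{-3}\le W(F_i)/\oW_i\le n^{12}$ for $0\le i\le h$.
\item[(G2)] $F$ is tidy. For $1\le i\le h$, at most $n^3$ extensions of $F_{i-1}$ to a $k_i$-path in $G^+$ end in $f_i$.
\item[(G3)] At most $n^5\mu_k$ cycles follow $F$, and only one does if $k=k_*$.
\item[(G4)] $F$ has at most $n^{-4}\mu_k$ strays.
\end{enumerate}

\begin{lemma}\label{lem:good}
Whp, for every $2\le k\le k_*$, marked tours exist and at least half of them are good.
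\end{lemma}
\begin{proof}
We show that $T$ fails to be good with $\PP^*$-probability $O(n^{-2})$, or $O(1/n)$ if $k=k_*$. Since $\Var(W_0/\oW_0)=\EE^*W_0/\oW_0-1$, Lemma \ref{lem:marked} shows that the two laws of the environment are within total variation distance $n^{-2}$. Markov's inequality and a union bound over $k$ then finish the proof.

\emph{Condition} (G1). Given $F_i$, the law $\PP^*$ is biased by the factor $W(F_i)/\oW_i$. So the lower bound fails with probability at most $n^{-3}$. By Lemma \ref{lem:marked}, the upper bound fails with probability $O(n^{-3})$. Sum over $i$.

\emph{Condition} (G2). Use weights with respect to the cycle of $T$. By (W1) and (W2), the probability that some extension of some $F_{i-1}$ to a $k_i$-path makes a long excursion and then returns to $T$ is at most $B^3n^{3-\ell}$.

Suppose that this does not happen. Then every edge of $T$ in $X_i$ is within $k_i-k_{i-1}$ positions of $f_{i-1}$ on $T$. Since $m-k=\Omega(n)$, no later segment meets $X_i$, so $F$ is tidy. The bound on extensions follows from (W3) and Markov's inequality for $i\ge2$, and it is trivial for $i=1$.

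\emph{Condition} (G3). A cycle following $F$ meets $T$ in a set $H$ with $v(H)\ge\ell+ks$. For $\ell\ge3$, the first bound of Lemma \ref{lem:sigma} gives $\Sigma(v)\lesssim n^{2-\ell}u(v)$. By \eqref{eq:twin} and log-convexity, the expected number of such cycles other than that of $T$ is
\[\lesssim\frac1n+\mu n^{3-\ell}\max\{u(\ell+ks),u(n)\}\lesssim\frac1n+n^2\mu_k.\]
Now use Markov's inequality, $\mu_k\gtrsim n^{-3}$ and $\mu_{k_*}\le n^{-3}$.

\emph{Condition} (G4). Under $\PP^*$, a pair consisting of an environment and a path $F$ has the $\PP$-probability of that environment times $W(F)/\oW_0$. By Lemma \ref{lem:stray}, the expected number of strays on the event that (G1) and (G2) hold is
\[\lesssim n^{12}\,\frac{\oW_h}{\oW_0}\,\mu n^{-h-45}\asymp n^{-34}\mu_k.\]
Apply Markov's inequality once more.
\end{proof}

\subsection{The Fourier bound}
Fix an environment that satisfies Lemma \ref{lem:good} and uses at most $n$ colors.

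\begin{lemma}\label{lem:tree}
For every $2\le k\le k_*$ there is a rooted tree of depth $h-1$ with these properties.
\begin{enumerate}
\item Each node at depth $i$ is the initial path $F_i$ of a good tour, and it extends its parent.
\item Each node at depth less than $h-1$ has $K$ children. Their last edges are distinct and have a common type. For the children of the root, they also have a common label.
\item Each leaf is assigned a good tour that extends it. For leaves with the same parent, the edges $f_h$ of these tours have a common type.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the tree of all initial paths $F_0,\dots,F_{h-1}$ of good tours, and assign a good tour to each leaf. Divide the children of each node into classes according to the types and labels named in (2) and (3). There are at most $n^{254}$ classes at the root and at most $n^4$ at any other node.

Work upwards from the leaves. Delete any class whose remaining members have fewer than $K$ distinct last edges, together with its descendants. Also delete any internal node left without children.

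By (G2), a deleted class has at most $Kn^3$ members. By (G1) and \eqref{eq:ratios}, $W(F_i)/W(F_{i-1})$ is $O(n^{16-\ell})$ for $i=1$ and $O(n^{-34})$ for $2\le i<h$. So the classes deleted at one depth account for $O(n^{-5}W_0)$ marked tours. There are fewer than $n$ depths and at least $W_0/2$ good tours, so the root survives.

Finally, at each remaining internal node keep $K$ children from one class with distinct last edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}, part 2]
Let $\theta\in[n^{-1}/D,1/2]$, so that $\theta\mu_1\gtrsim1/n$. If $\theta\mu_{k_*}>n^{-6}$, take $k=k_*$; in this case $\theta>n^{-3}$. Otherwise take the first $k$ with $\theta\mu_k\le n^{-6}$; then $2\le k\le k_*$ and $\theta\mu_k\asymp n^{-6}$. We use the tree for this $k$. All expectations below are conditional on the environment.

The count $Z$ is a sum of monomials in the bits $x_e$, one for each cycle of $G^+$. Suppose that a polynomial $\Phi$ is affine in the variables of a set $S$. Let $(z_e)_{e\in S}$ be independent, equal to $1$ and to $-1$ with probability $1/8$ each, and otherwise $0$. Put $\partial_z\Phi=\sum_{e\in S}z_e\partial_e\Phi$, where $\partial_e$ is the derivative in $x_e$. Since $|\cos\pi x|\le\frac34+\frac14\cos2\pi x$,
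\[|\EE_S\varphi(\theta\Phi)|=\prod_{e\in S}|\cos(\pi\theta\partial_e\Phi)|\le\EE_z\varphi(\theta\partial_z\Phi).\]
Averaging over the other bits gives
\begin{equation}\label{eq:lazy}
|\EE_x\varphi(\theta\Phi)|\le\EE_z|\EE_x\varphi(\theta\partial_z\Phi)|.
\end{equation}

Start at the root with $\Phi_0=Z$. At step $i=1,\dots,h-1$ we are at a node $F_{i-1}$. Let $S_i$ be the set of last edges of its children. By \eqref{eq:excl}, $S_i$ is disjoint from the earlier sets and $\Phi_{i-1}$ is affine in its variables. Sample $z$ on $S_i$ and put $\Phi_i=\partial_z\Phi_{i-1}$. Stop and declare failure if fewer than $K/8$ of these $z_e$ are nonzero. Otherwise, if $i<h-1$, move to a child whose last edge $e$ has $z_e\ne0$.

Repeated use of \eqref{eq:lazy} and Chernoff's bound gives
\begin{equation}\label{eq:game}
|\EE_x\varphi(\theta Z)|\le he^{-\Omega(K)}+\max|\EE_x\varphi(\theta\Phi_{h-1})|,
\end{equation}
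where the maximum is over the runs without failure.

Fix such a run. At least $K/8$ children of the final node $F_{h-2}$ have a nonzero sign on their last edge. Take one of them, and let $F$ be the initial $k$-path of its assigned tour. The derivative $\partial_{f_h}\Phi_{h-1}$ has one term for each cycle that contains $f_h$ and meets all of $S_1,\dots,S_{h-1}$. Each term takes values in $\{0,\pm1\}$. All these cycles shadow $F$, because every node of the tree is an initial part of a tidy path.

By Lemma \ref{lem:follow}, those that follow $F$ contribute either $0$ or the common sign $\prod_{i<h}z_{f_i}$. The $W(F)$ marked tours extending $F$ give distinct cycles with no other free edges, so these always contribute that sign. The remaining cycles are strays. By (G1), (G3) and (G4), for every value of the remaining bits,
\[n^{-4}\mu_k\le|\partial_{f_h}\Phi_{h-1}|\le2n^5\mu_k,\qquad\text{and}\qquad|\partial_{f_h}\Phi_{h-1}|=1\ \text{ if }k=k_*.\]
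For both choices of $k$, it follows that $\|\theta\partial_{f_h}\Phi_{h-1}\|\gtrsim n^{-10}$.

Different children give different edges $f_h$. Indeed, suppose that another child has an assigned $k$-path $F'$ with the same last edge as $F$. The marked tours extending $F'$ give $W(F')>n^{-4}\mu_k$ cycles that shadow $F$. By \eqref{eq:excl} they omit $f_{h-1}$, so they are strays by Lemma \ref{lem:follow}. This contradicts (G4).

We have found at least $K/8$ distinct edges $f_h$ of one type, and $\Phi_{h-1}$ is affine in their variables. Averaging over these variables gives
\[|\EE_x\varphi(\theta\Phi_{h-1})|\le\exp(-\Omega(Kn^{-20})).\]
By \eqref{eq:game}, $|\EE[\varphi(\theta Z)\mid\mathcal E]|\le e^{-\Omega(n^2)}$, uniformly in $\theta$. Since $\log\mu=O(n)$, Proposition \ref{prop:fourier} applies with $\epsilon=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} P. Ara\'ujo and L. Mattos, \emph{Local central limit theorem for triangle counts in sparse random graphs}, arXiv:2307.09446.
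\bibitem{B} R. Berkowitz, \emph{A local limit theorem for cliques in $G(n,p)$}, arXiv:1811.03527.
\bibitem{C} B. Chin, \emph{Exact threshold and limiting distribution for non-linear Hamilton cycles}, arXiv:2411.13452.
\bibitem{CHZ} A. Cohen Antonir, I. Hoshen and M. Zhukovskii, \emph{A local central limit theorem for clique counts in sparse random graphs}, arXiv:2608.16882.
\bibitem{DF} A. Dudek and A. Frieze, \emph{Tight Hamilton cycles in random uniform hypergraphs}, Random Structures Algorithms \textbf{42} (2013), 374--385.
\bibitem{FP} A. Frieze and X. P\'erez-Gim\'enez, \emph{The threshold for loose Hamilton cycles in random hypergraphs}, arXiv:2503.05121.
\bibitem{G} P. Gao, \emph{Distributions of sparse spanning subgraphs in random graphs}, arXiv:1105.5913.
\bibitem{GK} J. Gilmer and S. Kopparty, \emph{A local central limit theorem for triangles in a random graph}, Random Structures Algorithms \textbf{48} (2016), 732--750.
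\bibitem{H} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.
\bibitem{J} S. Janson, \emph{The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph}, Combin. Probab. Comput. \textbf{3} (1994), 97--126.
\bibitem{J2} S. Janson, \emph{Orthogonal decompositions and functional limit theorems for random graph statistics}, Mem. Amer. Math. Soc. \textbf{111} (1994), no. 534.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.
\bibitem{LL} J. Le\'on and X. Liu, \emph{Hitting time for loose Hamilton cycles in the random hypergraph process}, arXiv:2610.29894.
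\bibitem{NS} B. Narayanan and M. Schacht, \emph{Sharp thresholds for nonlinear Hamiltonian cycles in hypergraphs}, Random Structures Algorithms \textbf{57} (2020), 244--255.
\bibitem{RR} A. R\"ollin and N. Ross, \emph{Local limit theorems via Landau--Kolmogorov inequalities}, Bernoulli \textbf{21} (2015), 851--880.
\bibitem{R} A. Ruci\'nski, \emph{When are small subgraphs of a random graph normally distributed?}, Probab. Theory Related Fields \textbf{78} (1988), 1--10.
\bibitem{SS} A. Sah and M. Sawhney, \emph{Local limit theorems for subgraph counts}, J. Lond. Math. Soc. \textbf{105} (2022), 950--1011.
\bibitem{TV} T. Tao and V. Vu, \emph{On the permanent of random Bernoulli matrices}, Adv. Math. \textbf{220} (2009), 657--669.
\end{thebibliography}

\end{document}
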